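# Sharp Bounds on the Parity-Check Density and Achievable Rates of Binary Linear Block Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the largest rate at which binary linear block codes with a given average parity-check degree can be used reliably over a memoryless binary-input output-symmetric (MBIOS) channel. For every such channel, we tighten the bound of Wiechman and Sason by an explicit second-order term. Message-passing decoding attains the new bound up to a term of smaller order. In particular, the minimal parity-check density is determined up to an additive error which vanishes with the gap to capacity. We then ask whether random regular low-density parity-check (LDPC) codes are exactly optimal among all codes of the same rate and density. On the binary erasure channel (BEC) they are, for all degrees $3\le l<k$. On the binary symmetric channel (BSC) they are not: at high rates and large degrees, codes with planted cycles of length six outperform every regular sequence with few short cycles, even when the latter is decoded optimally.

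## 1 Introduction

The number of ones in a parity-check matrix governs the cost of one iteration of message-passing decoding. It is therefore natural to ask how small this number can be at a given gap to capacity.

Gallager [1] showed that a bounded check degree forces a gap to capacity on the BSC. Burshtein *et al.* [2] extended this bound to MBIOS channels and refined it. Sason and Urbanke [3] deduced that a fraction $1-\varepsilon$ of capacity requires a density of order $\ln\frac1\varepsilon$, and showed that this order is achievable. Their constants do not match in general. Wiechman and Sason [4] improved the lower bound by keeping the soft output of the channel; see also [5]. To our knowledge, theirs is the best bound which depends only on the check degrees and holds for every code on every MBIOS channel. Its proof treats the syndrome bits as if they were independent.

More is known for random ensembles. Their thresholds are bounded by the interpolation method [6] and by area theorems [7, 8], and spatial coupling attains such thresholds under iterative decoding [9, 10, 11]. These upper bounds rely on the randomness or the tree-like structure of the graph, so they leave room for better structured codes. For cycle codes, whose variable nodes have degree two, sharp bounds valid for every graph appear in [16, 17].

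This paper has three main results.

1. For every MBIOS channel, we find the leading term by which the bound in [4] exceeds the best achievable rate (Theorem 3.2). This also determines the minimal density up to $o(1)$ (Corollary 3.1).
2. On the BEC, no code of the same rate and density has a better threshold than the random $(l,k)$-regular ensemble (Theorem 4.1).
3. The same statement is false on the BSC (Theorem 5.1).

Section 2 collects notation and known results. Sections 3, 4 and 5 prove the three results in this order, and Section 6 describes what remains open. Two appendices contain the proofs of auxiliary lemmas.

## 2 Preliminaries

Fix an MBIOS channel of capacity $0<C<1$. It is equivalent to a channel which reveals a reliability $T=\tanh(|\mathrm{LLR}|/2)$ and flips its input with probability $(1-T)/2$. Set

$$g_r=\mathbb E T^{2r},\qquad g=g_1,\qquad \kappa=\mathbb E(1-T^2)^2,\qquad \alpha_r=\frac1{2r(2r-1)\ln2}.$$

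Then $\sum_{r\ge1}\alpha_r=1$, $0<g<1$ and $g^2\le g_2\le g$, with $g_2=g$ only for the BEC. As in [4], let $\xi=1$ for the BEC and $\xi=\alpha_1$ otherwise. For real $a\ge0$, write $k=\lfloor a\rfloor$, $\phi=a-k$, and

$$\Gamma_a(t)=(1-\phi)t^k+\phi t^{k+1},\qquad \psi(a)=\sum_r\alpha_r\Gamma_a(g_r),\qquad \omega(a)=\Gamma_a'(g).$$

Thus $\omega(a)=\Theta(kg^k)$ as $a\to\infty$. Entropies are in bits, and implied constants depend only on the channel.

**Definition 2.1 (Optimal Rate and Density).** $R^*(a)$ is the supremum of the asymptotic rates of sequences of codes with vanishing bit error probability and full-rank parity-check matrices whose average row weight has limit superior at most $a$.

The density of a matrix is its number of ones per information bit. $\Delta^*(\varepsilon)$ is the infimum of the limit inferior of the density over sequences with asymptotic rate $(1-\varepsilon)C$ and vanishing bit error probability.

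Requiring full rank costs nothing. Deleting redundant rows lowers the density. Replacing them by independent rows of weight one gives a subcode whose rate is the design rate.

Consider a matrix with $m$ rows and $n$ columns, and identify each row with its support $A$. Let $\mathbf X$ be a uniform codeword and $\mathbf Y$ the channel output. Let $\sigma_i=-1$ if bit $i$ is flipped and $\sigma_i=1$ otherwise, and put $S_A=\prod_{i\in A}\sigma_i$. Given the reliabilities $\mathbf T$ and the syndrome $\mathbf S$, the hard decisions are uniform on a coset and independent of the noise. Hence

$$H(\mathbf X|\mathbf Y)=H(\boldsymbol\sigma|\mathbf S,\mathbf T)=n(1-C)-H(\mathbf S|\mathbf T).\tag{1}$$

By Fano's inequality, vanishing bit error probability implies $H(\mathbf X|\mathbf Y)=o(n)$. It is shown in [4] that $H(S_A|\mathbf T)=1-\psi(|A|)$. Since $\psi$ is convex and decreasing, the results there take the following form.

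**Theorem 2.1 (The Wiechman–Sason Bounds).** [4, Corollary 4.1 and Theorem 4.1]:

$$R^*(a)\le 1-\frac{1-C}{1-\psi(a)},\qquad \Delta^*(\varepsilon)\ge\frac{1-C}{C}\,\frac{u}{1-\varepsilon},\qquad u\triangleq\frac{\ln\frac{\xi(1-C)}{\varepsilon C}}{\ln(1/g)}.\tag{2}$$

We also use the calculus of message densities [12, Chapter 4], [11, Section II]. A message density $\mathsf x$ is the law of the reliability of an MBIOS channel. Its moments are $x_r=\mathbb ET^{2r}$, and its equivocation is $H(\mathsf x)$. The transmission channel is $\mathsf c$, the useless channel is $\Delta_0$, and the perfect channel is $\Delta_\infty$. The variable-node and check-node operations are $\circledast$ and $\boxtimes$. We write $\mathsf x\succeq\mathsf x'$ if $\mathsf x$ is degraded with respect to $\mathsf x'$. The following facts are standard.

- $H(\mathsf x)=\sum_r\alpha_r(1-x_r)$, the moments of $\mathsf x\boxtimes\mathsf y$ are $x_ry_r$, and $H(\mathsf x\circledast\mathsf y)+H(\mathsf x\boxtimes\mathsf y)=H(\mathsf x)+H(\mathsf y)$. Therefore
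$$H(\mathsf x\circledast\mathsf y)=\sum_r\alpha_r(1-x_r)(1-y_r),\tag{3}$$
and we extend this expression bilinearly to differences of densities.
- Optimal processing preserves degradation, and $\mathsf x\succeq\mathsf x'$ implies $x_r\le x_r'$. If also $\mathsf y\succeq\mathsf y'$, then $H((\mathsf x-\mathsf x')\circledast(\mathsf y-\mathsf y'))\ge0$ by (3).
- The densities form a compact set, $H$ and both operations are continuous, and monotone sequences converge.
- $\mathfrak B(\mathsf x)=\mathbb E\sqrt{1-T^2}$ is multiplicative under $\circledast$, and $\max\{1-x_1,H(\mathsf x)\}\le\mathfrak B(\mathsf x)\le\sqrt{1-x_1}$.

## 3 Approach I: Bounds Based on Overlapping Parity-Checks

### 3.1 Lower Bounds on the Conditional Entropy

The idea of exploiting the dependence between syndrome bits is not new (see the refinements in [2]). Our aim is to recover its full leading contribution for an arbitrary matrix. Let $\tau_A=\prod_{i\in A}T_i$ and

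$$\Sigma_{AB}=\operatorname{Cov}(S_A,S_B\mid\mathbf T)=\tau_{A\triangle B}\,(1-\tau_{A\cap B}^2).$$

**Proposition 3.1.** Order the rows arbitrarily, and for each row $A$ choose a set $P(A)$ of earlier rows. Then

$$H(\mathbf X|\mathbf Y)\ge n(1-C)-\sum_A\bigl(1-\psi(|A|)\bigr)+\xi\sum_AQ_A,\tag{4}$$

where

$$Q_A=\sum_{B\in P(A)}\mathbb E\Sigma_{AB}^2-\sum_{\substack{B,B'\in P(A)\\B\ne B'}}\mathbb E\,\Sigma_{AB}\Sigma_{AB'}\Sigma_{BB'}.$$

Moreover, with $j=|A\cap B|$,

$$\mathbb E\Sigma_{AB}^2\ge g^{|A|+|B|}\max\bigl\{j\kappa g^{-2},\,(g^{-j}-1)^2\bigr\},\tag{5}$$

$$\mathbb E\,\Sigma_{AB}\Sigma_{AB'}\Sigma_{BB'}\le g^{|A|+|B|+|B'|-|A\cap B|-|A\cap B'|-|B\cap B'|}.\tag{6}$$

*Proof.* Let $\mathbf S_{<A}$ denote the earlier syndrome bits, and let $\mu_A=\mathbb E[S_A|\mathbf S_{<A},\mathbf T]$. The chain rule gives

$$H(\mathbf S|\mathbf T)=\sum_A\bigl[H(S_A|\mathbf T)-I(S_A;\mathbf S_{<A}|\mathbf T)\bigr].$$

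We have $I(S_A;\mathbf S_{<A}|\mathbf T)\ge\xi\,\mathbb E(\mu_A-\tau_A)^2$. For $\xi=\alpha_1$ this is Pinsker's inequality. On the BEC it is an identity: both sides vanish when $\tau_A=1$, and otherwise $\tau_A=0$ and $\mu_A\in\{0,\pm1\}$.

Put $f=\sum_{B\in P(A)}\Sigma_{AB}(S_B-\tau_B)$. Then

$$\mathbb E(\mu_A-\tau_A)^2\ge2\,\mathbb E(S_A-\tau_A)f-\mathbb Ef^2\ge Q_A,$$

since $\Sigma_{BB}\le1$. Together with (1), this proves (4).

Independence of the reliabilities gives

$$\mathbb E\Sigma_{AB}^2=g^{|A|+|B|}\bigl[(g^{-j}-1)^2+(g_2/g^2)^j-1\bigr].$$

The bracket equals $\kappa g^{-2}$ at $j=1$, and $t^j-1\ge j(t-1)$ for $t\ge1$. This proves (5).

Finally, the product in (6) is at most $\tau_{A\triangle B}\tau_{A\triangle B'}\tau_{B\triangle B'}$. The latter is the product of $T_i^2$ over the coordinates which lie in exactly one or two of the three rows. The exponent in (6) counts these coordinates. □

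**Remark 3.1.** Suppose that all rows have weight $k$. At most $n/k$ rows meet no earlier row. Taking each remaining $P(A)$ to be a single overlapping row improves the entropy bound of [4] by at least $\xi\kappa g^{2k-2}(m-n/k)$. Thus the gain is not confined to large degrees.

**Theorem 3.1 (Second-Order Lower Bound on the Conditional Entropy).** There are constants $a_0$ and $K$, depending only on the channel, with the following property. If $a\ge a_0$, then every matrix with $m=\delta n\le n$ rows and average row weight at most $a$ satisfies

$$\frac{H(\mathbf X|\mathbf Y)}n\ge1-C-\delta\bigl(1-\psi(a)\bigr)+\frac{\xi\kappa}2\,\delta^2\omega(a)^2-Kag^{2a}.\tag{7}$$

*Proof.* We must gain the term $\frac{\xi\kappa}{2}n\delta^2\omega(a)^2$, which is $O(mk^2g^{2k})$. We first dispose of two cases in which the gain is much larger.

*Irregular row weights.* Let $a'\le a$ be the average row weight, let $e(j)$ be the distance from $j$ to $\{k,k+1\}$, and set

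$$D=m(a-a')+\sum_Ae(|A|).$$

The second differences of $\psi$ at $k$ and $k+1$, and the difference $\psi(k)-\psi(k+1)$, are at least $\alpha_1(1-g)^2g^k$. Comparing $\psi$ with its chord through $k$ and $k+1$ therefore gives

$$\sum_A\psi(|A|)\ge m\psi(a)+\alpha_1(1-g)^2g^kD.$$

If $D\ge m/k$, then (4) with all $P(A)$ empty proves (7) for large $k$. So assume that $D<m/k$.

*Large overlaps.* Let $J=\lceil3\ln k/\ln(1/g)\rceil$. Choose a maximal family $\mathcal A$ of rows of weight $k$ or $k+1$ whose pairwise intersections have size at most $J$, and place these rows first. Every other row $A$ of weight $k$ or $k+1$ meets some $B\in\mathcal A$ in more than $J$ coordinates. With $P(A)=\{B\}$, (5) gives $Q_A\ge g^{2k+2}(k^3-1)^2$. If there are at least $m/k$ such rows, (7) again follows. So assume that $\mathcal A$ contains all but at most $2m/k$ rows.

*The remaining case.* The number of rows of weight at least $k+1$ differs from $m\phi$ by at most $D$. With $w_A=g^{|A|-1}$, it follows that

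$$W\triangleq\sum_{A\in\mathcal A}|A|\,w_A=m\omega(a)+O(mg^k).$$

For each column, split the rows of $\mathcal A$ containing it into as few groups of size at most $k^2$ as possible. The total number of groups is $N\le n+m(k+1)/k^2\le n(1+2/k)$. For $A\in\mathcal A$, let $P(A)$ consist of the earlier rows which share a group with $A$. For the other rows, let $P(A)$ be empty.

Two rows share at most $|A\cap B|$ groups. By (5) and the Cauchy–Schwarz inequality,

$$\sum_A\sum_{B\in P(A)}\mathbb E\Sigma_{AB}^2\ge\frac\kappa2\Bigl(\frac{W^2}N-\sum_{A\in\mathcal A}|A|w_A^2\Bigr)\ge\frac\kappa2\,n\delta^2\omega(a)^2-O(nkg^{2k}).$$

Also $|P(A)|=O(k^3)$, and each term bounded in (6) is at most $g^{3k-3J}=O(k^9g^{3k})$. The negative terms in (4) thus total $O(mk^{15}g^{3k})$, which proves (7). □

### 3.2 Tightness of the Bound

We use spatial coupling, in a form general enough to serve in Section 5 as well.

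A *block* is a finite Tanner graph in which every variable carries at least one additional socket. A single variable is the basic example. An ensemble is specified by finitely many block types, their frequencies, and the degree distribution $\Gamma=\Gamma_a$ of the external checks. The sockets of the blocks are matched at random with those of the external checks.

Suppose that each variable of a block is observed through $\mathsf c$, and independently through $\mathsf y$ at each of its sockets. Let $F(\mathsf y)$ be the resulting conditional entropy of the blocks, per socket. Let $\lambda(\mathsf y)$ be the density of the optimal extrinsic message at a uniformly chosen socket. Both are continuous, since the posterior depends continuously on the incoming messages.

On the check side, let $\rho(\mathsf x)$ be the outgoing density, whose moments are $\Gamma'(x_r)/a$. Define

$$G(\mathsf x)=H(\mathsf x)-\frac1a\sum_r\alpha_r\bigl(1-\Gamma(x_r)\bigr),\qquad \Phi(\mathsf x,\mathsf y)=F(\mathsf y)+G(\mathsf x)-H(\mathsf x\circledast\mathsf y).$$

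The functional $\Phi$ is the usual Bethe entropy [6, 11]. A *fixed point* satisfies $\mathsf x=\lambda(\mathsf y)$ and $\mathsf y=\rho(\mathsf x)$. It is *nontrivial* if $\mathsf x\ne\Delta_\infty$.

The entropy of a block is affine in the density at each socket. By the chain rule for entropy, the derivative of $F$ in a direction $\mathsf d$ is therefore $H(\lambda(\mathsf y)\circledast\mathsf d)$. By (3), the derivative of $G$ is $H(\rho(\mathsf x)\circledast\mathsf d)$. Integrating along a segment gives, for $\mathsf y\succeq\mathsf y'$,

$$H\bigl(\lambda(\mathsf y')\circledast(\mathsf y-\mathsf y')\bigr)\le F(\mathsf y)-F(\mathsf y')\le H\bigl(\lambda(\mathsf y)\circledast(\mathsf y-\mathsf y')\bigr),\tag{8}$$

and the same holds for $G$ and $\rho$.

**Lemma 3.1.** Suppose that the supremum of $\Phi$ over the nontrivial fixed points is negative, or that there are none. On the BEC, only erasure densities need be considered. Then there is a sequence of codes with vanishing bit error probability under message passing, whose design rate and degree distributions tend to those of the ensemble. No degree exceeds the largest one on the same side of the ensemble.

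*Proof.* For single-variable blocks, this is the threshold saturation of [11]. Appendix A gives a proof for general blocks. □

Now let the blocks be single variables, with mean degree $\bar l=\delta a$. Their degrees are $l=\lfloor\bar l\rfloor$ and $l+1$, with frequencies $\Lambda_d$. The design rate is $1-\delta$. When $\mathsf y=\rho(\mathsf x)$, (3) gives

$$\bar l\,\Phi=\sum_d\Lambda_dH(\mathsf c\circledast\mathsf y^{\circledast d})-\delta\sum_r\alpha_r\bigl[1-\Gamma(x_r)-(1-x_r)\Gamma'(x_r)\bigr].\tag{9}$$

**Lemma 3.2.** The following hold for large $a$, uniformly for $\delta$ in a compact subset of $(0,1)$.

1. Every nontrivial fixed point has $x_1\le1-1/k$. This remains true for any blocks whose variables have at least $l-2$ sockets each.
2. Every nontrivial fixed point with $x_1>1-k^{-1/2}$ has $\bar l\,\Phi\le-\delta/5$.

*Proof.* If $0<1-x_1<1/k$, then $1-y_1\le\min\{k(1-x_1),3/4\}$. Hence

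$$1-x_1\le\mathfrak B(\mathsf x)\le\mathfrak B(\mathsf y)^{l-3}\le k(1-x_1)(3/4)^{(l-5)/2},$$

which is impossible for large $k$.

For the second claim, the first sum in (9) is at most $H(\mathsf x)\le k^{-1/4}$. The bracket is the probability of at least two successes in $k$ or $k+1$ trials with success probability $1-x_r\ge1/k$. It is therefore at least $1-2/e-o(1)$, and $1-2/e>1/4$. □

**Theorem 3.2 (Optimal Rate to Second Order).** For every MBIOS channel with $0<C<1$, as $a\to\infty$,

$$\boxed{R^*(a)=1-\frac{1-C}{1-\psi(a)}-\frac{\xi\kappa}2(1-C)^2\,\omega(a)^2\,\Bigl(1+O\bigl(\tfrac1a\bigr)\Bigr).}\tag{10}$$

A rate of this form is achievable under message-passing decoding.

*Proof.* The upper bound follows from (7), the continuity of its right side in $a$, and $\delta\ge1-C-o(1)$.

For achievability, let $\delta=1-C+O(g^k)$. By Lemmas 3.1 and 3.2, it suffices to make $\Phi$ uniformly negative at the fixed points with $x_1\le1-k^{-1/2}$. At such a point put $\mathsf c^{(j)}=\mathsf c\circledast\mathsf y^{\circledast j}$. By (3),

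$$H(\mathsf c^{(j)})-H(\mathsf c^{(j+1)})=\sum_r\alpha_r(1-c^{(j)}_r)y_r\le y_1.\tag{11}$$

Consequently

$$\sum_r\alpha_r(c_r^{(j)}-g_r)\le jy_1,\tag{12}$$

and all terms on the left are nonnegative.

Since $\mathsf x$ is a mixture of $\mathsf c^{(l-1)}$ and $\mathsf c^{(l)}$, we have $x_r=g_r+O(ky_1)$ for $r=1,2$. The initial estimate $y_1\le e^{-(k-1)/\sqrt k}$ gives $x_r=g_r+o(1/k)$. Hence $y_r=\Theta(g_r^k)$ for $r=1,2$, and then

$$\bar l\,y_1=\delta\Gamma'(x_1)=\delta\omega(a)\bigl(1+O(k^2g^k)\bigr).\tag{13}$$

Substitute the identity in (11) into (9). Use $\bar ly_r=\delta\Gamma'(x_r)$ and the convexity inequality $\Gamma(x_r)+(g_r-x_r)\Gamma'(x_r)\le\Gamma(g_r)$. This gives

$$\bar l\,\Phi\le1-C-\delta(1-\psi(a))+\sum_d\Lambda_d\sum_{j<d}E_j,\qquad E_j\triangleq\sum_r\alpha_r(c_r^{(j)}-g_r)y_r.\tag{14}$$

We claim that $E_j\le\xi\kappa jy_1^2(1+O(1/k))$ for $j\le l$. On the BEC, $c_r^{(j)}-g_r=\kappa(1-(1-y_1)^j)$ and $y_r=y_1$, so the claim holds.

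On any other channel, $y_2/y_1$ is exponentially small in $k$. By (12), the terms with $r\ge2$ total at most $jy_1y_2$. For $r=1$, observe that combining reliabilities $t$ and $s$ at a variable node increases the mean square of $t$ by

$$\frac{s^2(1-t^2)^2}{1-s^2t^2}\le s^2(1-t^2)^2+s^4.$$

By (12), the mean of $(1-t^2)^2$ under $\mathsf c^{(j)}$ is at most $\kappa+O(ky_1)$. Thus $c_1^{(j)}-g\le j(\kappa y_1+y_2+O(ky_1^2))$, which proves the claim.

Finally, $\sum_d\Lambda_d\binom d2\le\bar l^2/2$. Hence (13) and (14) give

$$\bar l\,\Phi\le1-C-\delta(1-\psi(a))+\frac{\xi\kappa}2\delta^2\omega(a)^2+O(kg^{2k}).$$

The right side is negative for

$$\delta=\frac{1-C}{1-\psi(a)}+\frac{\xi\kappa}2(1-C)^2\omega(a)^2+K'kg^{2k},$$

where $K'$ is a sufficiently large constant. □

**Corollary 3.1 (Minimal Asymptotic Parity-Check Density).** With $u$ as in (2) and $\{u\}$ its fractional part,

$$\Delta^*(\varepsilon)=\frac{1-C}C\left(\lfloor u\rfloor+\frac{1-g^{\{u\}}}{1-g}\right)+o(1)\qquad(\varepsilon\to0).$$

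*Proof.* By (10), $C-R^*(a)=(1+o(1))\,\xi(1-C)\Gamma_a(g)$. The expression in large parentheses is the solution $a_\varepsilon$ of $\xi(1-C)\Gamma_a(g)=\varepsilon C$. Since $\ln\Gamma_a(g)$ decreases in $a$ at rate at least $1-g$, for each fixed $\eta>0$ and all small $\varepsilon$ we have

$$R^*(a_\varepsilon-\eta)<(1-\varepsilon)C<R^*(a_\varepsilon+\eta).$$

Any excess rate can be removed by adding rows of weight one. The density of a full-rank matrix is $\frac{1-R}R$ times its average row weight, and $\varepsilon u\to0$. □

*Discussion:* The lower bound in the corollary can also be extracted from the first inequality in (2). What is added here is that it is attained. On a finer scale, (10) shows that the optimal average degree exceeds the value allowed by (2) by $\Theta(\varepsilon\ln^2\frac1\varepsilon)$.

## 4 Approach II: Exact Bounds for the BEC

On the BEC, all orders of the dependence between checks can be handled at once. We cut the edges of the graph one at a time. This scheme is inspired by Gurvits' inductive bounds for permanents [14], and the choice of its parameters by adaptive interpolation [15].

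**Proposition 4.1.** Let $0<x\le y<1$, and put $\mu=(1-x)(1-y)$ and $\nu=xy$. On the BEC with erasure probability $0<p\le y$, every matrix with $n$ columns, $m$ rows and $E$ ones satisfies

$$H(\mathbf X|\mathbf Y)\ge n\nu\Bigl(1+\ln\frac p\nu\Bigr)+m(\mu-\mu\ln\mu-1)+E\bigl[x(1-y)+\mu\ln(1-x)+\nu\ln y\bigr].\tag{15}$$

The coefficients of $m$ and $E$ are nonpositive.

*Proof.* We allow different coordinates to have different erasure probabilities. The conditional entropy is the expected dimension of the space of solutions supported on the erased coordinates.

Consider an edge $e$ joining an original variable $i$ to a check. Replace $i$ in that check by a new coordinate $v$. Let $\mathcal K$ be the random solution space when $v$ is always erased. Let $U$, $V$ and $Z$ be the events that coordinate $i$, coordinate $v$, and their sum, respectively, vanish identically on $\mathcal K$. Before the cut, the entropy was

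$$H_{\rm old}=\mathbb E\dim\mathcal K-1+\Pr(Z).$$

Choose $x_e=1-\Pr(U)$ and $y_e=\min\{1,\nu/x_e\}$, with $y_e=1$ if $x_e=0$. Note that $x_e\le p$. In the new system, erase $v$ with probability $x_e$, and multiply the erasure probability of $i$ by $y_e$. This amounts to revealing $v$ and $i$ independently with probabilities $1-x_e$ and $1-y_e$. Therefore

$$H_{\rm new}=\mathbb E\dim\mathcal K-(1-y_e)x_e-(1-x_e)(1-\Pr(V))+(1-x_e)(1-y_e)\Pr\bigl(Z\setminus(U\cap V)\bigr).$$

The last term accounts for the case where the two revealed functionals are equal and nonzero.

Both $U$ and $V$ are decreasing events in the erased set. Harris' inequality [13] gives $\Pr(U\cap V)\ge(1-x_e)\Pr(V)$. Since $U\cap V\subseteq Z$,

$$H_{\rm old}-H_{\rm new}\ge-1+\Pr(U\cap V)+(1-y_e)x_e+(1-x_e)(1-\Pr(V))\ge-x_ey_e.$$

After all original edges have been cut, the system consists of isolated variables and disjoint checks. Thus

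$$H(\mathbf X|\mathbf Y)\ge\sum_ip\prod_{e\ni i}y_e+\sum_A\Bigl(\prod_{e\in A}(1-x_e)-1\Bigr)+\sum_ex_e(1-y_e).$$

Apply $t\ge s(1+\ln(t/s))$ to the terms of the first sum with $s=\nu$, and to the products in the second with $s=\mu$. We obtain the first two terms of (15) plus $\sum_ef(x_e)$, where

$$f(t)=\begin{cases}\mu\ln(1-t),&0\le t\le\nu,\\ t-\nu+\mu\ln(1-t)+\nu\ln(\nu/t),&\nu\le t<1.\end{cases}$$

This function decreases on $[0,\nu]$, and for $t\ge\nu$,

$$f'(t)=\frac{(t-x)(y-t)}{t(1-t)}.$$

Its minimum on $[0,y]$ is therefore $f(x)$, which is the bracket in (15). Since $x_e\le p\le y$, (15) follows. Lastly, $f(x)\le f(0)=0$ and $\mu-\mu\ln\mu\le1$. □

Fix integers $3\le l<k$, and let $N$ be binomial with parameters $k$ and $x$. The mean $\mathbb E[N|N\ge2]$ increases strictly from $2$ to $k$ as $x$ ranges over $(0,1)$. Define $x$, $y$ and $p^*$ by

$$\mathbb E[N\mid N\ge2]=l,\qquad y=1-(1-x)^{k-1},\qquad p^*=x/y^{l-1}.\tag{16}$$

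The first equation is equivalent to

$$xy+\frac lk\bigl((1-x)^k-1\bigr)+lx(1-y)=0.\tag{17}$$

It is known that this $p^*$ is the MAP threshold of the random $(l,k)$-regular ensemble [7], [9, Section III]. Spatially coupled versions of that ensemble approach it under iterative decoding [9].

**Theorem 4.1 (Optimality of Regular Ensembles on the BEC).** We have $p^*<y$. For $p^*\le p\le y$, every matrix with $n$ columns, at most $nl/k$ rows and at most $nl$ ones satisfies

$$H(\mathbf X|\mathbf Y)\ge nxy\ln(p/p^*).\tag{18}$$

Consequently, $p^*$ is exactly the best erasure threshold of binary linear codes with asymptotic rate $1-l/k$ and average check degree at most $k$.

*Proof.* After the second success, at most $k-2$ trials remain. So (16) gives $l\le2+(k-2)x$. With $z=1-x$ and $\vartheta=z^{k-2}$, we get $\vartheta\le\min\{e^{2-l},z^2\}$ and $y=1-\vartheta z$.

The inequality $p^*<y$ is equivalent to $(1-\vartheta z)^l>1-z$. If $l\ge4$, or if $l=3$ and $z\le\frac12$, then $l\vartheta<1$ and Bernoulli's inequality applies. If $l=3$ and $z>\frac12$, then

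$$(1-\vartheta z)^3\ge(1-z/e)^3\ge1-z(3/e-2z/e^2)>1-z.$$

Now apply Proposition 4.1. By the signs of its coefficients, we may replace $m$ by $nl/k$ and $E$ by $nl$. Here $\mu=(1-x)^k$ and $\nu=p^*y^l$. The right side of (15) becomes $n\nu\ln(p/p^*)$ plus $n$ times the left side of (17). This proves (18).

An excess of $o(n)$ rows or ones changes (15) by $o(n)$, and the entropy is monotone in $p$. Reliable communication is therefore impossible for all $p>p^*$. Achievability for $p<p^*$ is the result quoted above. □

Table 1 compares the exact threshold with the upper bound implied by (2).

| $(l,k)$ | Shannon limit | Bound in [3, 4] | Best threshold over all codes |
|---|---|---|---|
| $(3,6)$ | 0.5 | 0.49134 | 0.48815 |
| $(4,6)$ | 0.66667 | 0.66574 | 0.66566 |
| $(3,4)$ | 0.75 | 0.74692 | 0.74601 |

Table 1: Erasure thresholds at rate $1-l/k$ and average check degree $k$.

## 5 Sub-Optimality of Random Regular Ensembles on the BSC

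Theorems 3.2 and 4.1 suggest that random regular ensembles might be exactly optimal on every MBIOS channel. We now disprove this.

Call a sequence of Tanner graphs *asymptotically $(l,k)$-regular* if its variable and check degrees are at most $l$ and $k$, with equality at all but $o(n)$ nodes. Call it *tree-like* if it has $o(n)$ cycles of each fixed length. Random regular graphs are tree-like with high probability, and sequences of growing girth are tree-like.

**Theorem 5.1 (Short Cycles Improve the Threshold).** Fix a rational $R\in[\frac34,1)$. For every sufficiently large $k$ such that $l=(1-R)k$ is an integer, there is a BSC on which both of the following hold.

(a) Some asymptotically $(l,k)$-regular sequence has vanishing bit error probability under message passing.

(b) Every tree-like asymptotically $(l,k)$-regular sequence has $\liminf H(\mathbf X|\mathbf Y)/n>0$, and hence fails under every decoder.

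The gain comes from a third-order term. For three random signs, define

$$\mathcal I=\sum_{i<j}H(S_i,S_j)-\sum_iH(S_i)-H(S_1,S_2,S_3).$$

**Lemma 5.1.** Let $S_i=U_iV_i$, where $V_1,V_2,V_3$ are independent signs with means $\nu_i$, independent of the signs $(U_1,U_2,U_3)$. Let $c_{ij}=\operatorname{Cov}(U_i,U_j)$ and $\chi=\mathbb E\prod_i(U_i-\mathbb EU_i)$. As $\max_i|\nu_i|\to0$, uniformly in the law of the $U_i$,

$$\mathcal I\ln2=\nu_1^2\nu_2^2\nu_3^2\Bigl(\tfrac12\chi^2-c_{12}c_{13}c_{23}+O(\max_i\nu_i^2)\Bigr).$$

*Proof.* See Appendix B. □

*Proof of Theorem 5.1.* Put $\delta=1-R$, and let $p_0<\frac12$ solve $h_2(p_0)=\delta$. Since $h_2(0.05)>\frac14$, we have $p_0<0.05$. We work with crossover probabilities $p\in I=[p_0/2,0.05]$, and all estimates are uniform on $I$. Write $\theta=1-2p$, so that $g=\theta^2\ge0.81$. The symbols $F,G,\lambda,\rho,\Phi$ refer to the regular ensemble.

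*Step 1: The relevant fixed point.* Retain each check with probability $s\in[0,1]$. This replaces $\rho$ by $\rho_s=s\rho+(1-s)\Delta_0$. Start density evolution from $\mathsf y=\Delta_0$.

If the check messages have reliability at most $2\theta^{k-1}$ almost surely, then the variable messages have reliability $\theta+O(k\theta^k)$. The next check messages then have reliability at most $\theta^{k-1}(1+O(k^2\theta^k))$. By induction, these bounds hold at every iteration. They also hold at the limit $(\mathsf x(s),\mathsf y(s))$, which improves monotonically with $s$.

Let $s\le s'$, and let $\mathsf x\succeq\mathsf x'$ be fixed points for $s$ and $s'$ with $x_1'\le1-k^{-1/2}$. By (3),

$$H(\mathsf x)-H(\mathsf x')\le l\bigl(H(\mathsf y)-H(\mathsf y')\bigr)\le l(s'-s)+lk(1-k^{-1/2})^{k-2}\bigl(H(\mathsf x)-H(\mathsf x')\bigr).$$

For large $k$, this gives $H(\mathsf x)-H(\mathsf x')\le2l(s'-s)$. Thus $\mathsf x(s)$ is continuous in $s$.

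Write $(\mathsf x^*,\mathsf y^*)=(\mathsf x(1),\mathsf y(1))$. Every fixed point $\mathsf x$ for $s=1$ satisfies $\mathsf x^*\succeq\mathsf x$. Hence $\mathsf x^*$ is the only one with $x_1\le1-k^{-1/2}$. By compactness, it is continuous in $p$.

*Step 2: Proof of (b).* This is a version of the area argument of [8]. Put

$$\Phi_s(\mathsf x,\mathsf y)=\Phi(\mathsf x,\mathsf y)+\frac{1-s}kH(\mathsf x^{\boxtimes k}).$$

Let $(\mathsf x,\mathsf y)$ and $(\mathsf x',\mathsf y')$ be the points of the above path at $s<s'$. Inequality (8), applied to $F$ and to the diluted checks, yields

$$\Bigl|\Phi_s(\mathsf x,\mathsf y)-\Phi_{s'}(\mathsf x',\mathsf y')-\frac{s'-s}kH(\mathsf x^{\boxtimes k})\Bigr|\le\sum_r\alpha_r(x_r'-x_r)(y_r'-y_r).$$

Sum over a partition of $[0,1]$. By continuity and monotonicity, the total error vanishes as the mesh tends to zero. The path starts at $(\mathsf c,\Delta_0)$, where $l\Phi_0=h_2(p)$. Therefore

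$$V(p)\triangleq l\,\Phi(\mathsf x^*,\mathsf y^*)=h_2(p)-\delta\int_0^1H\bigl(\mathsf x(s)^{\boxtimes k}\bigr)\,ds.\tag{19}$$

Now consider a tree-like sequence. Give the checks independent uniform labels in $[0,1]$, and expand $H(\mathbf S|\mathbf T)$ by the chain rule in the order of the labels. In each term, keep only the conditioning checks within a fixed distance. This can only increase the term.

For all but $o(n)$ checks, the neighborhood is a regular tree. Given the label $s$, the averaged term is then $H(\mathsf x^{\boxtimes k})$, where $\mathsf x$ is an iterate from Step 1. Let $n$ and then the distance tend to infinity. By (1) and (19),

$$\liminf H(\mathbf X|\mathbf Y)/n\ge V(p).$$

By (19), $V(p)=h_2(p)-\delta+o(1)$ as $k\to\infty$. So $V$ is negative at the left end of $I$ and positive at the right end. Let $p_c$ be its largest zero in $I$. Then (b) holds at every $p\in I$ with $p>p_c$.

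*Step 3: A block with a short cycle.* Take three checks of degree $k$, any two of which share exactly one variable, with the three shared variables distinct. Give each shared variable $l-2$ sockets and each other variable $l-1$ sockets. This *triangle block* has $N_\triangle=(3k-3)l-3k$ sockets. Let $F_\triangle$ be its entropy per socket. We claim that at $p=p_c$,

$$F_\triangle(\mathsf y^*)<F(\mathsf y^*).\tag{20}$$

Drop the stars, and put $\mathsf z=\mathsf c\circledast\mathsf y^{\circledast(l-2)}$ and $\mathsf v=\mathsf x^{\boxtimes(k-2)}$. Then $\mathsf x=\mathsf z\circledast\mathsf y$ and $\mathsf y=\mathsf v\boxtimes\mathsf x$. Let $H_\triangle$ be the entropy of the three syndrome bits given the reliabilities, when the shared variables have density $\mathsf z$ and the others have density $\mathsf x$. As in (1),

$$N_\triangle F_\triangle(\mathsf y)=(3k-6)H(\mathsf x)+3H(\mathsf z)-H_\triangle.$$

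On the other hand, $F(\mathsf y)=H(\mathsf x\circledast\mathsf y)/l$. The equation $\Phi=0$ and the duality rule for $\circledast$ and $\boxtimes$ give $N_\triangle F(\mathsf y)=(3k-3)H(\mathsf x)-3H(\mathsf y)$. Using duality once more,

$$N_\triangle(F_\triangle-F)(\mathsf y)=3H(\mathsf z\boxtimes\mathsf y)-H_\triangle.\tag{21}$$

We compare the triangle with an open chain of $j$ checks. The chain has $j+1$ link variables of density $\mathsf z$. Each check contains two consecutive links and $k-2$ private variables of density $\mathsf x$. Let $H_j$ be its syndrome entropy given the reliabilities.

Set $\mathsf e^0=\mathsf z$ and $\mathsf e^{j+1}=\mathsf z\circledast(\mathsf v\boxtimes\mathsf e^j)$. Then $\mathsf e^j\succeq\mathsf x$, and (3) gives $H(\mathsf e^j)-H(\mathsf x)\le v_1^{j+1}$ by induction. Hence

$$H_3-H_2=H(\mathsf z\boxtimes\mathsf v\boxtimes\mathsf e^2)=H(\mathsf z\boxtimes\mathsf y)+O(g^{4k}).$$

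Averaged over the reliabilities, the values of $\mathcal I$ for the triangle and for the chain of three checks are

$$\mathcal I_\triangle=3H_2-3H_1-H_\triangle,\qquad \mathcal I_{\rm ch}=2H_2-H_1-H_3.$$

Thus (21) equals $\mathcal I_\triangle-3\mathcal I_{\rm ch}+O(g^{4k})$.

Apply Lemma 5.1 given the reliabilities, with $U_i$ the product of the two link signs in check $i$. By Step 1, each link has mean $\theta+o(1)$ and $\nu_i^2=g^{k-2}(1+o(1))$, almost surely. Up to $o(1)$, we have:

- for the triangle, $c_{12}=c_{13}=c_{23}=g(1-g)$ and $\chi=(1-g)^2(1+2g)$;
- for the chain, $c_{13}=0$ and $\chi=g(1-g)^2$.

Substitution gives

$$N_\triangle(F_\triangle-F)(\mathsf y)=\frac{g^{3k-6}}{2\ln2}\Bigl[(1-g)^3(1+3g-3g^2-3g^3)+o(1)\Bigr].$$

The cubic $1+3g-3g^2-3g^3$ is less than $-0.13$ on $[0.81,1]$. This proves (20) for large $k$.

*Step 4: Proof of (a).* We first show that at $p=p_c$, the function $U(\mathsf x)=\Phi(\mathsf x,\rho(\mathsf x))$ is nonpositive everywhere. Its derivative in the feasible direction $\mathsf d=\lambda(\rho(\mathsf x))-\mathsf x$ is

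$$(k-1)\sum_r\alpha_r\,x_r^{k-2}d_r^2.$$

A maximizer of $U$ is therefore either a fixed point or $\Delta_0$. At fixed points, $U\le0$ by Step 1, Lemma 3.2 and $V(p_c)=0$. Also $lU(\Delta_0)=h_2(p_c)-\delta\le V(p_c)=0$ by (19).

Now mix single variables and triangle blocks, with a fraction $\eta$ of the sockets on the latter. All variables still have degree $l$ and all checks have degree $k$. At a fixed point of this ensemble, the Bethe entropy is

$$\Phi^\eta=U(\mathsf x)+\eta\,(F_\triangle-F)(\mathsf y).\tag{22}$$

For some $\eta>0$, this is negative at every nontrivial fixed point. Otherwise, choose such points with $\Phi^\eta\ge0$ and $\eta\to0$. By Lemma 3.2, a subsequence converges to a nontrivial fixed point of the regular ensemble with $\Phi\ge0$. That point must be $(\mathsf x^*,\mathsf y^*)$. But then (20) and $U\le0$ make (22) negative along the subsequence, a contradiction.

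Fix such an $\eta$. By Lemma 3.2, the triples $(p,\mathsf x,\mathsf y)$ with $p\in I$ and $(\mathsf x,\mathsf y)$ a nontrivial fixed point form a compact set. The supremum of $\Phi^\eta$ thus remains negative for some $p>p_c$ in $I$. At this $p$, Lemma 3.1 gives (a) and Step 2 gives (b). □

## 6 Summary and Outlook

For every MBIOS channel, the rate bound of [4] is correct to first order, and (10) supplies its exact second-order correction. On the BEC, the optimal threshold is now known exactly whenever the average degrees are integers with $3\le l<k$. On the BSC, the optimum is in general not attained by random regular codes.

We have not determined $R^*(a)$ exactly for channels other than the BEC. Theorem 5.1 shows that the thresholds of regular ensembles cannot provide the answer in general. Its proof suggests that the third-order term depends on how many cycles of length six a graph can contain. The gain in that theorem is very small, and we give no explicit value of $k$ at which it begins. Whether random regular ensembles are optimal on the binary-input AWGN channel remains open.

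## Appendix A: Proof of Lemma 3.1

The construction is that of [9], and the comparison of a profile with its shift follows the idea of [11].

Place $M$ blocks, with the prescribed frequencies, at each position $1,\dots,L$. Split the sockets at position $j$ at random into $w$ equal parts. Match these at random to checks at positions $j,\dots,j+w-1$, and delete the unused check sockets at the ends. Let $M\to\infty$ with $L$, $w$ and the number of iterations fixed. Neighborhoods are then trees with high probability, so the error probability is given by density evolution [12]:

$$\mathsf x^j=\lambda(\bar{\mathsf y}^j),\qquad \mathsf y^j=\rho(\bar{\mathsf x}^j),\qquad \bar{\mathsf y}^j=\frac1w\sum_{s=0}^{w-1}\mathsf y^{j+s},\qquad \bar{\mathsf x}^j=\frac1w\sum_{s=0}^{w-1}\mathsf x^{j-s}.$$

Here the first equation holds for $1\le j\le L$, and $\mathsf x^j=\Delta_\infty$ elsewhere.

Taking $L=\infty$ only degrades the messages. Started from $\Delta_0$, this half-infinite recursion improves with time and degrades with $j$. It therefore converges to a monotone profile. The limit $(\mathsf x^\infty,\mathsf y^\infty)$ of that profile as $j\to\infty$ is a fixed point of the uncoupled ensemble. On the BEC it consists of erasure densities.

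For integers $i,j$, put

$$M_{ij}=H\bigl((\mathsf x^i-\mathsf x^{i-1})\circledast(\mathsf y^j-\mathsf y^{j-1})\bigr)\ge0,$$

so that $\sum_{i,j}M_{ij}=H(\mathsf x^\infty\circledast\mathsf y^\infty)$. We have $\lambda(\bar{\mathsf y}^j)\succeq\mathsf x^j$ for every $j$, and $F(\Delta_\infty)=G(\Delta_\infty)=0$. Telescoping the lower bound in (8) gives

$$F(\mathsf y^\infty)\ge\sum_jH\bigl(\mathsf x^{j-1}\circledast(\bar{\mathsf y}^j-\bar{\mathsf y}^{j-1})\bigr)=\frac1w\sum_{s=0}^{w-1}\sum_{j-i>s}M_{ij},$$

$$G(\mathsf x^\infty)\ge\sum_jH\bigl(\mathsf y^{j-1}\circledast(\bar{\mathsf x}^j-\bar{\mathsf x}^{j-1})\bigr)=\frac1w\sum_{s=0}^{w-1}\sum_{j-i<s}M_{ij}.$$

Each pair $(i,j)$ is omitted for at most one value of $s$. Adding the two inequalities yields $\Phi(\mathsf x^\infty,\mathsf y^\infty)\ge-1/w$.

For large $w$, the hypothesis forces $\mathsf x^\infty=\Delta_\infty$. By monotonicity the whole profile is perfect, so density evolution succeeds for every finite $L$. Only a fraction $O(w/L)$ of the checks is affected by the ends. Letting $L$, the number of iterations and $M$ grow in turn proves the lemma. □

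## Appendix B: Proof of Lemma 5.1

For $B\subseteq\{1,2,3\}$, let $m_B=\mathbb E\prod_{i\in B}U_i$. With respect to the uniform measure on $\{\pm1\}^3$, the law of $(S_1,S_2,S_3)$ has density $1+f$, where

$$f(s)=\sum_{B\ne\emptyset}m_B\prod_{i\in B}\nu_is_i.$$

For small $\nu_i$,

$$\bigl(3-H(S_1,S_2,S_3)\bigr)\ln2=\sum_{j\ge2}\frac{(-1)^j}{j(j-1)}\,\mathbb E_{\rm unif}f^j.$$

This series converges absolutely and uniformly, and it is even in each $\nu_i$. Setting some $\nu_i$ to zero gives the corresponding series for the remaining signs. By inclusion–exclusion, $\mathcal I\ln2$ is the sum of the monomials which contain all three variables.

The coefficient of $\nu_1^2\nu_2^2\nu_3^2$ comes from the $j$-tuples of nonempty sets which cover each index exactly twice. Write $P=m_1m_2m_3$, and let $\sum$ run over the three cyclic shifts of the indices. The contributions are as follows.

| $j$ | Contribution |
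|---|---|
| 2 | $\frac12m_{123}^2$ |
| 3 | $-m_{123}\sum m_{12}m_3-m_{12}m_{13}m_{23}$ |
| 4 | $2m_{123}P+\frac12\sum m_{12}^2m_3^2+2\sum m_{12}m_{13}m_2m_3$ |
| 5 | $-3P\sum m_{12}m_3$ |
| 6 | $3P^2$ |

Since $\chi=m_{123}-\sum m_{12}m_3+2P$ and $c_{ij}=m_{ij}-m_im_j$, these add up to $\frac12\chi^2-c_{12}c_{13}c_{23}$. □
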